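\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}[theorem]{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{background}[theorem]{Background}
\newcommand{\m}{\mathfrak m}
\newcommand{\q}{\mathfrak q}
\newcommand{\cC}{\mathcal C}
\newcommand{\cP}{\mathcal P}
\newcommand{\cX}{\mathcal X}
\newcommand{\Ah}{\widehat A}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\hgt}{ht}

\title{Quotient fields, projective dimension, and the continuum hypothesis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $R$ be a Noetherian local domain of dimension $d\ge1$ whose quotient field $Q$ requires $\aleph_\alpha$ generators as an $R$-module. Osofsky proved in 1968 that $\pd_RQ=\min\{d,\alpha+1\}$ when $R$ is regular and either is complete or has the cardinality of its residue field. We show that this formula holds for all regular local rings, or for all Noetherian local domains, if and only if the continuum hypothesis holds. More precisely, we determine in ZFC all the triples $(d,\alpha,\pd_RQ)$ that occur, and we realize each by an excellent Henselian regular local ring.

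We also characterize the inequality $\pd_RQ\le2$ in terms of the primes of heights one and two. This determines $\pd_RQ$ from the prime spectrum whenever $d\le3$.
\end{abstract}

\maketitle

\section*{Introduction}

Let $R$ be a commutative Noetherian local domain of dimension $d\ge1$, with quotient field $Q$, and let $\aleph_\alpha$ be the least cardinality of a generating set of the $R$-module $Q$. Kaplansky \cite{Ka} proved that $\pd_RQ=1$ exactly when $\alpha=0$. Osofsky \cite{Os} obtained the formula
\begin{equation}\label{O}
\pd_RQ=\min\{d,\alpha+1\}\tag{O}
\end{equation}
for regular local rings that are complete or have the same cardinality as their residue field. We address three questions left by these theorems: (1) Does \eqref{O} hold for every regular local ring, or even for every local domain? (2) Given $d$ and $\alpha$, which values can $\pd_RQ$ take? (3) Which local domains satisfy $\pd_RQ\le2$? To our knowledge none of them has been answered. They bear on all flat modules, since over a Noetherian ring the projective dimensions of flat modules and those of localizations have the same supremum \cite[Theorem 8.7]{PS}.

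In Section 1 we prove a lower bound for the projective dimension of a localization. It yields \eqref{O} for all local domains outside the range $\aleph_2\le\aleph_\alpha\le2^{\aleph_0}$. The method is a version of the closing-off argument of Kaplansky and Osofsky. Related computations for flat modules are due to Raynaud and Gruson \cite[II, \S3.3]{RG} and Gruson \cite{Gr}, and we claim no novelty for complete rings or for rings with a large residue field.

In Section 2 we answer question (3). Associate to each height-one prime the set of height-two primes containing it. Then $\pd_RQ\le2$ if and only if these sets can be made pairwise disjoint by deleting countably many elements from each.

In Section 3 we construct regular local rings with up to $2^{\aleph_0}$ primes of height one and only countably many other primes. The closest earlier constructions are those of Colbert \cite{Co} and of Loepp and Michaelsen \cite{LM}, who enlarge a countable local ring to an uncountable one whose whole spectrum remains countable. Their rings have $\alpha=0$ and satisfy \eqref{O}. Ours show that, when $\aleph_1\le\aleph_\alpha\le2^{\aleph_0}$, every integer from $2$ to $\min\{d,\alpha+1\}$ occurs as $\pd_RQ$. Theorem \ref{main} gives the full answer to question (2). Corollary \ref{CH} then shows that a positive answer to question (1) is equivalent to the continuum hypothesis.

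\section{Projective dimension of localizations}

Throughout this section $R$ is a Noetherian domain with quotient field $Q$. Local rings are Noetherian unless we are in the course of proving this, and finite sets count as countable. For any subset $T\subseteq R\setminus\{0\}$ and any module $M$, we write $M_T$ for the result of inverting the elements of $T$. If $R$ is not a field, $g(R)$ denotes the least cardinality of a generating set of $Q$. It is an infinite cardinal.

\begin{background}\label{back}
We use three known results.
\begin{enumerate}
\item If $M$ is the union of a continuous well-ordered chain of submodules that starts at $0$, and the successive quotients have projective dimension at most $n$, then $\pd M\le n$ \cite[Proposition 3]{Au}.
\item A flat module over a Noetherian ring of dimension $d$ has projective dimension at most $d$; see \cite[II, Corollaire 3.2.7]{RG} and \cite[Proposition 6]{Je}.
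\item A flat module over a Noetherian ring with countable spectrum has projective dimension at most $1$; see \cite[Theorem 1.17 and \S8]{PS}.
\end{enumerate}
We also use the following filtration. Suppose $T=\{t_1,t_2,\dots\}$ is countable, and put $w_0=1$ and $w_j=(t_1\cdots t_j)^j$. If $M$ is torsion-free, then
\begin{equation}\label{chain}
M_T=\bigcup_{j\ge0}w_j^{-1}M.\tag{1.1.1}
\end{equation}
Each successive quotient of this chain is isomorphic to $M/wM$ for some product $w$ of elements of $T$.
\end{background}

\begin{lemma}\label{upper}
Let $T\subseteq S\subseteq R\setminus\{0\}$.
\begin{enumerate}
\item If $T$ meets every height-one prime that $S$ meets, then $R_T=R_S$.
\item If $|T|\le\aleph_n$ with $n$ finite, then $\pd_RR_T\le n+1$.
\item If $R$ is not a field, then $g(R)$ is the larger of $\aleph_0$ and the number of height-one primes. If $g(R)=\aleph_\alpha$ and $\dim R=d<\infty$, then $\pd_RQ\le\min\{d,\alpha+1\}$.
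\end{enumerate}
\end{lemma}

\begin{proof}
(1) An element of $S$ lies in no height-one prime of $R_T$, so it is a unit there.

(2) For $n=0$, apply (\ref{back})(1) to \eqref{chain}. For $n>0$, write $T$ as the union of a continuous chain of sets $T_\beta$ of cardinality at most $\aleph_{n-1}$, with $T_0=\emptyset$. By induction each $R_{T_\beta}$ has projective dimension at most $n$. Thus each $R_{T_{\beta+1}}/R_{T_\beta}$ has projective dimension at most $n+1$, and (\ref{back})(1) applies again.

(3) By (1), we have $R_T=Q$ exactly when $T$ meets every height-one prime. The denominators of a generating set of $Q$ form such a set $T$, and a nonzero element lies in only finitely many height-one primes. This gives the first assertion. The second follows from (2) and (\ref{back})(2).
\end{proof}

All of our lower bounds rest on the following proposition. It lowers the projective dimension by passing to fewer denominators and then to a quotient ring.

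\begin{proposition}\label{reflect}
Let $S\subseteq R\setminus\{0\}$, and assume $\pd_RR_S\le n$, where $n\ge1$. There is a family $\cC$ of subsets of $S$ with the following properties:
\begin{enumerate}
\item $\cC$ contains $\emptyset$ and $S$, and is closed under intersections and unions of chains.
\item For each infinite cardinal $\lambda$, every subset of $S$ of cardinality at most $\lambda$ is contained in a member of $\cC$ of cardinality at most $\lambda$.
\item If $T\in\cC$ and $P$ is a prime meeting $S$, then $\pd_{R/P}(R/P)_T\le n-1$.
\end{enumerate}
\end{proposition}

\begin{proof}
For $T\subseteq S$, let $K(T)$ be the Koszul complex on the elements $tX_t-1$, $t\in T$, of the polynomial ring $R[X_t:t\in T]$. It is an $R$-free resolution of $R_T$. Indeed, for finite $T$ it is the tensor product over $R$ of free resolutions of the flat modules $R[1/t]$, and the general case is a direct limit.

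The products of a monomial and a standard exterior basis element form an $R$-basis of $K(S)$. Each involves only finitely many elements of $S$, and $K(T)$ is spanned by those involving only elements of $T$. There are at most $\max\{|T|,\aleph_0\}$ of the latter.

The image of $\partial_n\colon K_n(S)\to K_{n-1}(S)$ is projective. Hence there is an idempotent endomorphism $\pi$ of $K_n(S)$ such that $\partial_n\pi=\partial_n$ and $\partial_n$ is injective on the image of $\pi$. Put
\[
\cC=\{T\subseteq S\mid \pi K_n(T)\subseteq K_n(T)\}.
\]
Property (1) follows from the description of the bases. For (2), start with the given set $T$ and adjoin the elements of $S$ involved in $\pi(e)$, for each basis element $e$ of $K_n(T)$. Repeat this countably many times and take the union.

For (3), let $T\in\cC$. Then $\pi K_n(T)$ is a direct summand of $K_n(T)$, and $\partial_n$ maps it isomorphically onto $\partial_nK_n(T)$. Therefore
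\[
L(T)=\bigl(0\to\pi K_n(T)\to K_{n-1}(T)\to\cdots\to K_0(T)\to0\bigr)
\]
is a projective resolution of $R_T$. Since $R_T$ is flat, $L(T)\otimes_RR/P$ is a projective resolution of $(R/P)_T$ over $R/P$. In particular, $L(S)\otimes_RR/P$ resolves the zero module and is split exact.

The module $\pi K_n(T)$ is a direct summand of $K_n(S)$, hence of $\pi K_n(S)$. It follows that the composition
\[
\pi K_n(T)\hookrightarrow\pi K_n(S)\xrightarrow{\ \partial_n\ }K_{n-1}(S)
\]
becomes a split injection modulo $P$. This composition factors through $K_{n-1}(T)$. Thus the degree-$n$ differential of $L(T)\otimes_RR/P$ is a split injection, which proves (3).
\end{proof}

For $S=R\setminus\{0\}$, the next statement is the Noetherian case of Kaplansky's theorem \cite{Ka}. We need it for arbitrary $S$.

\begin{corollary}\label{kap}
Assume $R$ is local, and let $S\subseteq R\setminus\{0\}$.
\begin{enumerate}
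\item If $S$ contains a nonunit, then $R_S$ is not projective.
\item One has $\pd_RR_S\le1$ if and only if $S$ meets only countably many height-one primes.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) If $t\in S$ is a nonunit, every homomorphism $R_S\to R$ has image in $\bigcap_jt^jR=0$.

(2) The ``if'' part follows from (\ref{upper}). Suppose $\pd_RR_S\le1$ and $S$ meets uncountably many height-one primes. Use (\ref{reflect}) to choose a countable $T\in\cC$ containing a nonunit. Some height-one prime $P$ meets $S$ but not $T$. Then $(R/P)_T$ is projective over $R/P$, contrary to (1).
\end{proof}

Let $(R,\m)$ be local and let $n\ge1$. We consider the following condition on subsets $\Sigma_1,\dots,\Sigma_n$ of $\m$:

\smallskip
$(\dagger)$ For each $i$, the set $\Sigma_i$ has cardinality $\aleph_i$. Moreover, whenever $s_i',s_i$ are distinct elements of $\Sigma_i$ and $s_j\in\Sigma_j$ for $i<j\le n$, the sequence $s_i',s_i,s_{i+1},\dots,s_n$ is part of a system of parameters.
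\smallskip

\noindent Recall that $z_1,\dots,z_r\in\m$ always satisfy $\dim R/(z_1,\dots,z_r)\ge\dim R-r$, with equality exactly when they are part of a system of parameters.

\begin{theorem}\label{lower}
Assume $R$ is local and $\Sigma_1,\dots,\Sigma_n$ satisfy $(\dagger)$. Then $\pd_RR_S\ge n+1$ for every subset $S\subseteq R\setminus\{0\}$ containing all the $\Sigma_i$.
\end{theorem}

\begin{proof}
Put $d=\dim R$. For each $s\in\Sigma_n$, choose a prime $P_s$ containing $s$ with $\dim R/P_s=d-1$. These primes have height one, and they are pairwise distinct by the case $i=n$ of $(\dagger)$. For $n=1$ the result now follows from (\ref{kap}).

Let $n>1$, and suppose $\pd_RR_S\le n$. By (\ref{reflect}) there is a set $T\in\cC$ of cardinality $\aleph_{n-1}$ containing $\Sigma_1,\dots,\Sigma_{n-1}$. It meets at most $\aleph_{n-1}$ height-one primes, so it misses some $P=P_s$.

We claim that the images of $\Sigma_1,\dots,\Sigma_{n-1}$ in $R/P$ satisfy $(\dagger)$. Let $\mathbf z=s_i',s_i,\dots,s_{n-1}$ be a sequence of the relevant kind, of length $r$. Then
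\[
\dim R/(P+(\mathbf z))\le\dim R/(\mathbf z,s)=d-r-1=\dim R/P-r.
\]
Thus $\mathbf z$ is part of a system of parameters of $R/P$. In particular $s_i'$ and $s_i$ have distinct images, so the cardinalities are preserved too.

By induction we have $\pd_{R/P}(R/P)_T\ge n$. Since $P$ meets $S$, this contradicts (\ref{reflect})(3).
\end{proof}

\begin{corollary}\label{positive}
Let $(R,\m,k)$ be a local domain of dimension $d\ge1$ with $g(R)=\aleph_\alpha$. Formula \eqref{O} holds in each of the following cases:
\begin{enumerate}
\item $\alpha\le1$.
\item $|k|\ge\aleph_\alpha$.
\item $\aleph_\alpha>2^{\aleph_0}$.
\item $R$ is complete.
\end{enumerate}
\end{corollary}

\begin{proof}
Write $\min\{d,\alpha+1\}=n+1$. By (\ref{upper}) it suffices to show $\pd_RQ\ge n+1$. Corollary \ref{kap} does this for $n\le1$, which settles (1). Assume $n\ge2$, and let $x_0,\dots,x_n$ be part of a system of parameters.

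Suppose there is a set $\Lambda\subseteq R$ of cardinality at least $\aleph_n$ in which the difference of any two distinct elements is a unit times $x_0^j$ for some $j\ge0$. Choose $\Lambda_i\subseteq\Lambda$ of cardinality $\aleph_i$, and put
\[
\Sigma_i=\{x_i-cx_0\mid c\in\Lambda_i\}\qquad(1\le i\le n).
\]
The ideal $(s_i',s_i,\dots,s_n)$ has the same radical as $(x_0,x_i,\dots,x_n)$. Hence $(\dagger)$ holds, and (\ref{lower}) gives the result. It remains to find $\Lambda$.

If $|k|\ge\aleph_n$, take a set of representatives for $k$. This covers (2). It also covers (3): if $|k|\le\aleph_{n-1}$, then the embedding $R\to\prod_jR/\m^j$ and Hausdorff's formula give
\[
\aleph_\alpha\le|R|\le\aleph_{n-1}^{\aleph_0}=\max\{\aleph_{n-1},2^{\aleph_0}\}<\aleph_\alpha,
\]
which is absurd. In (4) we may therefore assume $\aleph_\alpha\le2^{\aleph_0}$, and we take the set of sums $\sum_{j\ge0}\varepsilon_jx_0^j$ with $\varepsilon_j\in\{0,1\}$.
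\end{proof}

\section{Projective dimension two}

We now look for the counterpart, one dimension higher, of Kaplansky's countability criterion. Let $R$ be a Noetherian domain and $\cP$ its set of height-one primes. For $P\in\cP$, let $V(P)$ be the set of height-two primes containing $P$.

We call a subset $\cX\subseteq\cP$ \emph{sparse} if there are countable sets $E(P)\subseteq V(P)$ such that the sets $V(P)\setminus E(P)$, for $P\in\cX$, are pairwise disjoint. Conditions of this kind are familiar in infinite combinatorics; cf.\ \cite{Ko}.

The second part of the next lemma is a special case of a theorem of McAdam \cite{Mc}. It allows us to avoid assuming that $R$ is catenary.

\begin{lemma}\label{finite}
Let $P\in\cP$.
\begin{enumerate}
\item The set $V(P)\cap V(P')$ is finite for each $P'\in\cP$ different from $P$.
\item Each $\q\in V(P)$ satisfies $\hgt(\q/P)=1$. All but finitely many primes $\q\supset P$ with $\hgt(\q/P)=1$ belong to $V(P)$.
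\end{enumerate}
\end{lemma}

\begin{proof}
The members of $V(P)\cap V(P')$ are minimal over $P+P'$, so (1) holds. The first assertion of (2) is clear. For the second, choose $0\ne s\in P$, and let $\hgt(\q/P)=1$. If $\q$ contains a minimal prime $P'\ne P$ of $sR$, then $\q$ is minimal over $P+P'$. There are only finitely many such $\q$. Otherwise $\hgt(\q/sR)=1$, and hence $\hgt\q=2$.
\end{proof}

\begin{theorem}\label{two}
For a local domain $R$, the following conditions are equivalent:
\begin{enumerate}
\item $\pd_RQ\le2$.
\item The set $\cP$ of all height-one primes is sparse.
\end{enumerate}
\end{theorem}

\begin{proof}
(1)$\implies$(2). Let $\cC$ be the family given by (\ref{reflect}) for $S=R\setminus\{0\}$ and $n=2$. Applying (\ref{kap}) to $R/P$, we obtain the following fact:

\smallskip
$(*)$ If $T\in\cC$ and $P\in\cP$ are disjoint, then only countably many members of $V(P)$ meet $T$.
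\smallskip

Let $\cP(T)$ be the set of height-one primes meeting $T$. We prove, by induction on $|T|$, that $\cP(T)$ is sparse for each $T\in\cC$. The case $T=S$ is (2).

If $T$ is countable, so is $\cP(T)$. By (\ref{finite})(1), we can take $E(P)$ to be the union of the sets $V(P)\cap V(P')$ with $P'\in\cP(T)\setminus\{P\}$.

Suppose $T=\{t_\gamma\mid\gamma<\lambda\}$, where $\lambda=|T|$ is uncountable. For $\beta<\lambda$, let $T_\beta$ be the least member of $\cC$ containing $\{t_\gamma\mid\gamma<\beta\}$. These sets form a continuous chain with $T_0=\emptyset$ and union $T$, and each has cardinality less than $\lambda$. By induction each $\cP(T_\beta)$ is sparse, say with countable sets $E_\beta(P)$.

Each $P\in\cP(T)$ lies in $\cP(T_{\beta+1})\setminus\cP(T_\beta)$ for a unique index $\beta$. Put
\[
E(P)=E_{\beta+1}(P)\cup\{\q\in V(P)\mid\q\cap T_\beta\ne\emptyset\}.
\]
This set is countable by $(*)$. If distinct primes $P$ and $P'$ have the same index, then $V(P)\setminus E(P)$ and $V(P')\setminus E(P')$ are disjoint by the choice of $E_{\beta+1}$. If $P'$ has a smaller index than $P$, then $P'$ meets $T_\beta$, so $V(P)\cap V(P')\subseteq E(P)$. Thus $\cP(T)$ is sparse.

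(2)$\implies$(1). Fix sets $E(P)$ as in the definition, and choose $0\ne s_P\in P$ for each $P\in\cP$. Call $\cX\subseteq\cP$ \emph{saturated} if, for each $P\in\cX$, it contains
\begin{enumerate}
\item[(a)] every height-one prime containing $s_P$, and
\item[(b)] every $P'\in\cP$ such that $V(P')\setminus E(P')$ meets $E(P)$.
\end{enumerate}
For a given $P$, these requirements involve only countably many primes; for (b) this uses disjointness. Hence each prime in $\cP$ lies in a countable saturated set. Since unions of saturated sets are saturated, $\cP$ is the union of a continuous chain of saturated sets $\cX_\beta$, with $\cX_0=\emptyset$ and each $\cX_{\beta+1}\setminus\cX_\beta$ countable.

Put $S_\beta=\{s_P\mid P\in\cX_\beta\}$. By (a), the height-one primes meeting $S_\beta$ are exactly the members of $\cX_\beta$. The modules $R_{S_\beta}$ form a continuous chain that starts at $R$ and has union $Q$. Refine each step by \eqref{chain}. In view of (\ref{back})(1), it suffices to prove that
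\[
\pd_R(R/wR)_{S_\beta}\le2\qquad\text{for all $\beta$ and all $0\ne w\in R$.}
\]

We first observe that if $P\in\cP\setminus\cX_\beta$ and $\q\in V(P)$ meets $S_\beta$, then $\q\in E(P)$. Indeed, $\q$ contains some $P'\in\cX_\beta$. If $\q\notin E(P)$, then disjointness forces $\q\in E(P')$. Now (b) gives $P\in\cX_\beta$, a contradiction.

Let $\mathcal Y$ consist of the minimal primes of $wR$ that lie in $\cX_\beta$, together with the primes $\q$ that meet $S_\beta$ and satisfy $\hgt(\q/P)=1$ for some minimal prime $P\notin\cX_\beta$ of $wR$. By the observation and (\ref{finite})(2), the set $\mathcal Y$ is countable. Choose a countable $T\subseteq S_\beta$ meeting every member of $\mathcal Y$.

Consider a prime containing $w$ and an element $s\in S_\beta$. It contains a minimal prime $P$ of $wR$. If $P\in\cX_\beta$, then $P\in\mathcal Y$. Otherwise $s\notin P$, and the given prime contains a minimal prime of $P+sR$, which belongs to $\mathcal Y$. In either case it meets $T$. Consequently every element of $S_\beta$ is a unit of $(R/wR)_T$, and
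\[
(R/wR)_{S_\beta}\cong R_T/wR_T.
\]
Since $\pd_RR_T\le1$, this module has projective dimension at most $2$.
\end{proof}

Combining this with (\ref{upper}) and (\ref{kap}) settles the three-dimensional case.

\begin{corollary}
Let $R$ be a local domain with $1\le\dim R\le3$. Then $\pd_RQ$ is $1$ if $\cP$ is countable, is $2$ if $\cP$ is uncountable and sparse, and is $3$ otherwise. In particular, it depends only on the partially ordered set $\operatorname{Spec}R$. \qed
\end{corollary}

The proof of (2)$\implies$(1) in Theorem \ref{two} works for any Noetherian domain. The converse needs $R$ to be local, as an argument of Sierpi\'nski shows.

\begin{example}
Let $R=k[x,y]$, where $k$ is a field with $|k|\ge\aleph_2$. Then $\pd_RQ\le2$. Suppose $\cP$ is sparse, and choose $\Lambda\subset k$ of cardinality $\aleph_1$. The sets $E((x-a))$, $a\in\Lambda$, have at most $\aleph_1$ elements altogether. Thus some $b\in k$ satisfies $(x-a,y-b)\notin E((x-a))$ for every $a\in\Lambda$. These $\aleph_1$ maximal ideals must all lie in $E((y-b))$, which is impossible.
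\end{example}

\section{Regular local rings with few primes}

Corollary \ref{positive} leaves only rings with $\aleph_2\le g(R)\le2^{\aleph_0}$ and a small residue field. We shall find such rings between a countable ring and its completion.

Until the end of Theorem \ref{ring}, let $(A,\m)$ be a countable regular local ring of dimension at least two, and let $x,y$ be part of a regular system of parameters. Every element of $x+\m^2$ is prime in $A$, and every element of $x+\m^2\Ah$ is prime in the completion $\Ah$. We call a polynomial over $A$ \emph{admissible} if it is nonzero and divisible by none of the variables. Nonzero constants are admissible, and so are products of admissible polynomials.

\begin{lemma}\label{avoid}
Let $b\in\m^2$ and $v_1,\dots,v_N\in x+\m^2$, and assume that no $v_i$ divides $b$. For each admissible $G\in A[Z_1,\dots,Z_N]$, there are elements $u_i\in v_i+bA$ none of which divides $G(u_1,\dots,u_N)$.
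\end{lemma}

\begin{proof}
No element of $v_i+bA$ divides $b$, since it would then divide $v_i$ and be an associate of $v_i$. Give $U=\prod_i(v_i+bA)$ the topology induced by the $\m$-adic topology of $A^N$. Let $G_i\ne0$ be the result of setting $Z_i=0$ in $G$, and put
\[
U_i=\{u\in U\mid G(u)\notin u_iA\}=\{u\in U\mid G_i(u)\notin u_iA\}.
\]
It suffices to show that each of these finitely many sets is open and dense.

If $u\in U_i$, then $G(u)\notin u_iA+\m^e$ for some $e$, by Krull's intersection theorem. This persists when $u$ is changed modulo $\m^e$, so $U_i$ is open.

For density, let $u\in U$ and $e\ge1$. Since $b^eA$ is infinite, we can change the coordinates other than $u_i$ by elements of $b^eA$ so that $G_i(u)\ne0$. The prime elements $u_i+b^j$, $j\ge e$, are pairwise non-associate: the difference of two of them is a unit times a power of $b$, and neither divides $b$. Hence one of them does not divide $G_i(u)$. Substituting it for $u_i$ leaves $G_i(u)$ unchanged and gives a point of $U_i$.
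\end{proof}

As in \cite{Co} and \cite{LM}, we shall adjoin power series that converge fast enough for polynomials in them to be associates of elements of $A$. Here the series themselves must be exempt from this, so that they generate new primes. To obtain $2^{\aleph_0}$ series at once we build them along a binary tree, in the manner of Mycielski \cite{My}. We write $2^n$ and $2^\omega$ for the sets of binary sequences of length $n$ and of infinite binary sequences, and $\eta|n$ for an initial segment.

\begin{proposition}\label{series}
There are elements $f_\eta\in x+\m^2\Ah$, for $\eta\in2^\omega$, with the following properties:
\begin{enumerate}
\item If $F\in A[Z_1,\dots,Z_r]$ is admissible and $\eta_1,\dots,\eta_r$ are distinct, then $F(f_{\eta_1},\dots,f_{\eta_r})$ is a nonzero element of $A$ times a unit of $\Ah$.
\item Each $f_\eta$ lies in $A+a\Ah$ for every nonzero $a\in A$.
\item No $f_\eta$ divides a nonzero element of $A$ in $\Ah$, and the $f_\eta$ are pairwise non-associate.
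\end{enumerate}
\end{proposition}

\begin{proof}
List the admissible polynomials in all the rings $A[Z_1,\dots,Z_r]$, $r\ge0$, as $F_0,F_1,\dots$. We construct $b_n\in\m^{n+2}$ and $u_\sigma\in x+\m^2$, for $\sigma\in2^n$, such that no $u_\sigma$ divides $b_n$. Begin with $b_0=y^2$ and $u_\emptyset=x$.

Given the data at level $n$, take a variable $Z_\tau$ for each $\tau\in2^{n+1}$, and form the admissible polynomial
\[
G=b_n^2\prod F_j(Z_{\tau_1},\dots,Z_{\tau_r}).
\]
The product is over all $j\le n$ and all sequences $\tau_1,\dots,\tau_r$ of distinct elements of $2^{n+1}$, where $r$ is the number of variables of $F_j$. Lemma \ref{avoid} supplies elements $u_\tau\in u_{\tau|n}+b_nA$ none of which divides $b_{n+1}:=G(u)$. In particular $b_{n+1}\ne0$. We have $b_{n+1}\in b_n^2A\subseteq\m^{n+3}$, and
\begin{equation}\label{divide}
b_{n+1}\in F_j(u_{\tau_1},\dots,u_{\tau_r})\,\m\tag{3.2.1}
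\end{equation}
for each factor of the product. This completes the recursion.

Put $f_\eta=\lim_nu_{\eta|n}$. Ideals of $\Ah$ are closed, so
\begin{equation}\label{approx}
f_\eta-u_{\eta|n}\in b_n\Ah\qquad\text{for all $n$.}\tag{3.2.2}
\end{equation}

For (1), let $F=F_j$, and choose $n\ge j$ such that the sequences $\tau_i=\eta_i|(n+1)$ are distinct. Put $a=F(u_{\tau_1},\dots,u_{\tau_r})$. By \eqref{divide} and \eqref{approx}, we have $a\ne0$ and $F(f_{\eta_1},\dots,f_{\eta_r})\in a(1+\m\Ah)$.

A nonzero $a\in A$ is one of the $F_j$, so it divides some $b_n$. Now \eqref{approx} gives (2). If $f_\eta$ divided $a$, it would divide $b_n$, and hence $u_{\eta|n}$. These two primes of $\Ah$ would be associates. Then $u_{\eta|n}$ would divide $b_n$ in $\Ah$, hence in $A$, contrary to the construction. Finally, if $\eta\ne\eta'$, then $f_\eta-f_{\eta'}$ is an associate of a nonzero element of $A$, by (1). Thus $f_\eta$ does not divide $f_{\eta'}$.
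\end{proof}

\begin{theorem}\label{ring}
Let $I$ be an infinite subset of $2^\omega$. Let $L$ be the quotient field of $A[f_\eta:\eta\in I]$, and put $R=L\cap\Ah$.
\begin{enumerate}
\item For each nonzero $a\in A$, the map $A/aA\to R/aR$ is bijective.
\item The nonzero primes of $R$ that contract to $0$ in $A$ are the pairwise distinct ideals $f_\eta R$, $\eta\in I$.
\item $R$ is a regular local ring of cardinality $|I|$, with completion $\Ah$.
\item If $A$ is excellent and of characteristic zero, then $R$ is excellent.
\end{enumerate}
\end{theorem}

\begin{proof}
From the definition we have $r\Ah\cap R=rR$ for each $r\in R$. Also, $R\cap\m\Ah$ is the unique maximal ideal of $R$.

Let $W$ be the group generated by the units of $\Ah$ that occur in (\ref{series})(1) with all $\eta_i\in I$. Its elements lie in $L$, so they are units of $R$. Every nonzero polynomial is a monomial times an admissible polynomial. Hence each nonzero element of $L$ has the form
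\begin{equation}\label{normal}
w\,c\prod_{\eta\in I}f_\eta^{\,e_\eta},\tag{3.3.1}
\end{equation}
where $w\in W$, the element $c$ lies in the quotient field of $A$, and almost all of the integers $e_\eta$ are zero.

Suppose this element is in $R$. We compare valuations in the unique factorization domain $\Ah$. By (\ref{series})(3), the element $c$ has valuation zero at each $f_\eta$, so $e_\eta\ge0$. At every other prime, $c$ has the same valuation as the given element. Thus $c\in\Ah$, and faithful flatness gives $c\in A$. So the nonzero elements of $R$ have the form \eqref{normal} with $c\in A$ and all $e_\eta\ge0$.

(1) Let $H=\bigcap_{0\ne a\in A}(A+a\Ah)$. This is a subring of $\Ah$ containing $A$ and all the $f_\eta$. If $h\in H$ is a unit of $\Ah$ and $0\ne a\in\m$, then $h$ is congruent modulo $a\Ah$ to a unit of $A$. Therefore $h^{-1}\in H$.

Next, suppose $h\in\Ah$ and $a'h\in H$, where $0\ne a'\in A$. Given $0\ne a\in A$, write $a'h\in a''+aa'\Ah$ with $a''\in A$. Then $a''\in a'\Ah\cap A=a'A$, and dividing by $a'$ gives $h\in A+a\Ah$. Hence $h\in H$.

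These two observations show that $W\subseteq H$, and so $R\subseteq H$. Since $a\Ah\cap R=aR$, we get $R=A+aR$. Finally, $aR\cap A\subseteq a\Ah\cap A=aA$.

(2) The ideals $f_\eta R=f_\eta\Ah\cap R$ are prime. They are distinct and contract to $0$ by (\ref{series})(3). Conversely, let $P\ne0$ be a prime with $P\cap A=0$. By \eqref{normal}, it is generated by the $f_\eta$ that it contains. It cannot contain two of them, because their difference is a unit of $R$ times a nonzero element of $A$.

(3) By (1), a prime of $R$ that contains a nonzero element of $A$ is extended from $A$. Together with (2), this shows that every prime of $R$ is finitely generated. Thus $R$ is Noetherian, by Cohen's theorem, and its maximal ideal is $\m R$. Applying (1) to a nonzero element of $\m^j$ gives $A/\m^j\cong R/\m^jR$. Hence $R$ has completion $\Ah$ and is regular. Also $|I|\le|R|\le|L|=|I|$.

(4) Since $R$ is regular and local, it suffices to check that its formal fibers are geometrically regular; see \cite[\S32]{Ma}. Let $P$ be a prime. If $P\cap A\ne0$, then $R/P\cong A/(P\cap A)$ is excellent. Otherwise $P=0$ or $P=f_\eta R$. Since $f_\eta\notin\m^2R$, the ring $R/P$ is then regular. Its generic formal fiber is a localization of its completion, hence regular. This fiber is geometrically regular because $R/P$ contains $A$ and so has characteristic zero.
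\end{proof}

The ring $R$ has only countably many primes of height two, so Theorem \ref{two} already gives $\pd_RQ\le2$, however large its dimension. Adjoining variables produces the remaining values.

\begin{theorem}\label{values}
Let $2\le p\le d$ be integers, and let $\kappa$ be a cardinal with $\aleph_{p-1}\le\kappa\le2^{\aleph_0}$. There is an excellent Henselian regular local ring $B$ of dimension $d$, with residue field $\mathbb Q$ and with $|B|=g(B)=\kappa$, such that
\begin{enumerate}
\item every flat $B$-module has projective dimension at most $p$, and
\item the quotient field of $B$ has projective dimension exactly $p$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $A$ be the localization at the origin of a polynomial ring over $\mathbb Q$ in $d-p+2$ variables. Let $R$ be the ring of (\ref{ring}), with $|I|=\kappa$. Put $n=p-1$ and
\[
R'=R[y_2,\dots,y_n]_{(\m,y_2,\dots,y_n)},
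\]
so that $R'=R$ when $p=2$. Let $B$ be the Henselization of $R'$.

We use the standard properties of Henselization \cite[\S\S18.6--18.7]{EGA}. The map $R'\to B$ is flat with zero-dimensional fibers, and Henselization commutes with passage to quotients. It preserves dimension, residue field, regularity and excellence. Being a direct limit of pointed \'etale neighborhoods, it also preserves infinite cardinality. Thus $B$ is an excellent Henselian regular local ring of dimension $d$ and cardinality $\kappa$, with residue field $\mathbb Q$.

Each $f_\eta$, $\eta\in I$, is a regular parameter of $B$. Any two of them form a regular sequence in $R$, hence in $B$. They therefore generate $\kappa$ distinct height-one primes, and $g(B)=\kappa$.

(1) Put $T=A\setminus\{0\}$, a countable set. By (\ref{ring})(2) we have $\dim R_T=1$. Contraction from $B$ to $R'$ preserves heights, so
\[
\dim B_T\le\dim R_T[y_2,\dots,y_n]=p-1.
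\]
Let $N$ be a flat $B$-module. Change of rings, together with (\ref{upper})(2) and (\ref{back})(2), gives
\[
\pd_BN_T\le\pd_BB_T+\pd_{B_T}N_T\le1+(p-1)=p.
\]

For $w\in T$, the ring $R'/wR'$ is countable by (\ref{ring})(1), and hence so is $B/wB$. By (\ref{back})(3), the module $N/wN$ has projective dimension at most $1$ over $B/wB$, and so at most $2$ over $B$. Now \eqref{chain} and (\ref{back})(1) give $\pd_B(N_T/N)\le2$. The exact sequence
\[
0\to N\to N_T\to N_T/N\to0
\]
shows that $\pd_BN\le p$.

(2) Since $\aleph_n\le\kappa$, we can choose $I_i\subseteq I$ of cardinality $\aleph_i$ for $1\le i\le n$. Put
\[
\Sigma_1=\{f_\eta\mid\eta\in I_1\},\qquad
\Sigma_i=\{y_i-f_\eta\mid\eta\in I_i\}\quad(2\le i\le n).
\]
We verify $(\dagger)$ by showing that each sequence $s_n,\dots,s_i,s_i'$ is regular in $R'$, and hence in $B$.

For $i\ge2$, the elements $s_n,\dots,s_i$ are part of a regular system of parameters of $R'$. The quotient is a localization of $R[y_2,\dots,y_{i-1}]$. In this domain $s_i'$ becomes a difference $f_\eta-f_{\eta'}\ne0$. For $i=1$, the quotient by $s_n,\dots,s_2$ is $R$, in which $s_1$ and $s_1'$ are non-associate primes.

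By (\ref{lower}), the quotient field of $B$ has projective dimension at least $n+1=p$. Part (1) gives equality.
\end{proof}

We can now list all the possibilities.

\begin{maintheorem}\label{main}
Let $d$ and $p$ be positive integers, and let $\alpha$ be an ordinal. The following conditions are equivalent:
\begin{enumerate}
\item Some local domain $R$ has $\dim R=d$, $g(R)=\aleph_\alpha$ and $\pd_RQ=p$.
\item Some excellent Henselian regular local ring containing $\mathbb Q$ has these invariants.
\item One of the following holds:
\begin{enumerate}
\item $\alpha=0$ and $p=1$;
\item $\aleph_1\le\aleph_\alpha\le2^{\aleph_0}$ and $2\le p\le\min\{d,\alpha+1\}$;
\item $\aleph_\alpha>2^{\aleph_0}$ and $2\le p=\min\{d,\alpha+1\}$.
\end{enumerate}
\end{enumerate}
\end{maintheorem}

\begin{proof}
Clearly (2) implies (1).

(1)$\implies$(3). Lemma \ref{upper} gives $p\le\min\{d,\alpha+1\}$. By (\ref{kap}), we have $p=1$ exactly when $\alpha=0$. If $\aleph_\alpha>2^{\aleph_0}$, then $p=\min\{d,\alpha+1\}$ by (\ref{positive}).

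(3)$\implies$(2). Case (b) is Theorem \ref{values} with $\kappa=\aleph_\alpha$. In cases (a) and (c), choose a field $k$ of characteristic zero and cardinality $\aleph_\alpha$, and let $R$ be the Henselization of $k[x_1,\dots,x_d]_{(x_1,\dots,x_d)}$. Then $g(R)\le|R|=\aleph_\alpha$. Equality is automatic in case (a). In case (c) we have $d\ge2$, and equality follows by counting the primes $(x_1-cx_2)$, $c\in k$. Now (\ref{positive})(2) gives $\pd_RQ=p$.
\end{proof}

\begin{corollary}\label{CH}
The following statements are equivalent:
\begin{enumerate}
\item $2^{\aleph_0}=\aleph_1$.
\item Formula \eqref{O} holds for every local domain of positive dimension.
\item Formula \eqref{O} holds for every regular local ring of positive dimension.
\item Every three-dimensional excellent Henselian regular local ring with exactly $\aleph_2$ height-one primes has a flat module of projective dimension $3$.
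\end{enumerate}
\end{corollary}

\begin{proof}
If (1) holds, then parts (1) and (3) of (\ref{positive}) cover every $\alpha$, and we get (2). Clearly (2) implies (3). Taking the quotient field as the flat module shows that (3) implies (4). If (1) fails, then Theorem \ref{values} applies with $d=3$, $p=2$ and $\kappa=\aleph_2$, so (4) fails.
\end{proof}

Our last example shows that, when the continuum hypothesis fails, formula \eqref{O} cannot be repaired by also taking into account the residue field, the cardinality or the completion of the ring.

\begin{example}
Assume $2^{\aleph_0}\ge\aleph_2$, and let $B$ be the ring of (\ref{values}) with $d=3$, $p=2$ and $\kappa=2^{\aleph_0}$. Its completion is $C=\mathbb Q[[x_1,x_2,x_3]]$. Both $B$ and $C$ are three-dimensional excellent Henselian regular local rings with residue field $\mathbb Q$ and completion $C$. Each has $2^{\aleph_0}$ elements and $2^{\aleph_0}$ height-one primes. The quotient field of $B$ has projective dimension $2$, while that of $C$ has projective dimension $3$ by (\ref{positive})(4).
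\end{example}

\end{document}
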